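\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\add}{{\rm add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\soc}{{\rm soc}}
\renewcommand{\top}{{\rm top}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1)}
\newcommand{\modcat}[1]{#1\mbox{{\rm -mod}}}
\newcommand{\pmodcat}[1]{#1\mbox{{\rm -proj}}}
\newcommand{\nust}[1]{\nu_{#1}\mbox{{\rm -Stp}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lra}{\longrightarrow}
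\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}

\title{A one-sided criterion for iterated almost $\nu$-stable\\ derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu proved that a derived equivalence between Artin algebras is iterated almost $\nu$-stable precisely when two tilting complexes, one for the equivalence and one for its quasi-inverse, have $\nu$-stable terms in all non-zero degrees. We replace the condition on the second complex by a multiplicity condition on the first. The new condition involves only certain exceptional projective modules, which we call pseudo-stable. Many algebras have no such modules, among them all algebras of positive $\nu$-dominant dimension, and for these the second half of Hu's criterion can be deleted. For a class of algebras containing the Nakayama algebras, we show that it can be deleted only in this case. The main theorem also answers Hu's question whether his characterizations over a field remain true for Artin algebras.
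\end{abstract}

\section{Introduction}

Almost $\nu$-stable derived equivalences were introduced by Hu and Xi \cite{HuXi1}. They induce stable equivalences, of Morita type if one works over a field, and they preserve homological dimensions that an arbitrary derived equivalence may change. The same is therefore true of compositions of such equivalences and their quasi-inverses, which were studied by Hu \cite{Hu}.

We recall the definitions. Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence between Artin algebras. Let $\cpx{T}$ and $\cpx{\bar T}$ be the tilting complexes associated to $F$ and $F^{-1}$, that is, the radical complexes of projective modules with $F(\cpx{T})\simeq B$ and $F^{-1}(\cpx{\bar T})\simeq A$. Write $T^{\pm}=\bigoplus_{i\neq0}T^i$. Let $\nu=\nu_A=D(A)\otimes_A-$ be the Nakayama functor on $\modcat{A}$, and let $E$ be the largest basic projective $A$-module with $\nu E\simeq E$. The modules in $\nust{A}:=\add(E)$ are called {\em $\nu$-stable}. The functor $F$ is {\em almost $\nu$-stable} if $T^i=0$ for $i>0$ and both $T^{\pm}$ and $\bar T^{\pm}$ are $\nu$-stable. It is {\em iterated almost $\nu$-stable} if it is a composition of almost $\nu$-stable derived equivalences and quasi-inverses of these. The main theorem of \cite{Hu} (Theorem 1.1 there, combined with Lemma 3.1) says:
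\begin{equation}\label{HuTheorem}
F\mbox{ is iterated almost $\nu$-stable}\iff T^{\pm}\in\nust{A}\ \mbox{ and }\ \bar T^{\pm}\in\nust{B}.
\end{equation}

Usually one is given only $A$ and $\cpx{T}$, while $B$, its Nakayama functor and $\cpx{\bar T}$ have to be computed. For basic algebras over a field, Hu showed that the condition on $\cpx{\bar T}$ may be replaced by the requirement that every indecomposable projective module outside $\nust{A}$ has multiplicity one in $T^0$ \cite[Theorem 3.6]{Hu}. In the remark following that theorem he asked whether this holds for Artin algebras. We consider a more basic question.

\medskip
\noindent{\bf Question:} {\it Suppose that $T^{\pm}$ is $\nu$-stable. What else, if anything, is needed for $F$ to be iterated almost $\nu$-stable?}

\medskip
Put $C=\End_A(E)$ and $\Phi=\Hom_A(E,-):\modcat{A}\lra\modcat{C}$. An indecomposable $\nu$-stable module $P$ is isomorphic to $\nu^kP$ for infinitely many $k$. The only obstruction comes from projective modules that imitate this behaviour after $\Phi$ is applied.

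\begin{Definition}\label{DefPseudo}
An indecomposable projective $A$-module $P\notin\nust{A}$ is {\em pseudo-stable} if, for infinitely many $k\geq1$, there is a homomorphism $\varphi:P\lra\nu^kP$ such that $\Phi(\varphi)$ is not a radical map.
\end{Definition}

This notion depends on $A$ alone. Our main result is the following. The assumption that $B$ is basic only normalizes the multiplicities.

\begin{Theorem}\label{Main}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence between Artin algebras, with $B$ basic, and let $\cpx{T}$ be its associated tilting complex. The following are equivalent.

$(1)$ $F$ is iterated almost $\nu$-stable.

$(2)$ $T^{\pm}\in\nust{A}$, and every pseudo-stable projective $A$-module has multiplicity one in $T^0$.

$(3)$ $T^{\pm}\in\nust{A}$, and every indecomposable projective $A$-module outside $\nust{A}$ has multiplicity one in $T^0$.

$(4)$ $F(S)$ is isomorphic to a simple $B$-module for every simple $A$-module $S$ with $\Phi(S)=0$.
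\end{Theorem}

The implication $(2)\Rightarrow(1)$ is new even over an algebraically closed field. The equivalence of $(1)$, $(3)$ and $(4)$ answers Hu's question. The next theorem describes when the second condition in (\ref{HuTheorem}) is redundant.

\begin{Theorem}\label{Redundant}
For an Artin algebra $A$, consider the following statements.

$(a)$ $A$ has no pseudo-stable projective modules.

$(b)$ Every derived equivalence $F:\Db{A}\lra\Db{B}$ sends $E$ into $\Kb{\nust{B}}$.

$(c)$ Every derived equivalence $F:\Db{A}\lra\Db{B}$ with $T^{\pm}\in\nust{A}$ is iterated almost $\nu$-stable.

\noindent Then $(a)\Rightarrow(b)\Rightarrow(c)$. All three are equivalent if $\Phi(P)$ is indecomposable for every pseudo-stable $P$, for instance if $A$ is a Nakayama algebra.
\end{Theorem}

Statement $(c)$ fails for a Nakayama algebra with three simple modules, so the multiplicity condition in Theorem \ref{Main}(2) cannot be omitted in general. We do not decide whether $(c)\Rightarrow(a)$ holds without the indecomposability hypothesis.

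Following \cite{FHK}, we say that $A$ has {\em positive $\nu$-dominant dimension} if ${}_AA$ embeds in a $\nu$-stable module. Examples are the Morita algebras, which include the gendo-symmetric algebras, the Schur algebras $S(n,r)$ with $n\geq r$ and the blocks of category $\mathcal O$; see \cite{FHK}.

\begin{Corollary}\label{Cor}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence between Artin algebras. Suppose that the trace of $E$ in $A$ embeds in a $\nu$-stable module. Then $F$ is iterated almost $\nu$-stable if and only if $T^{\pm}\in\nust{A}$. In particular, if $A$ has positive $\nu$-dominant dimension, then $F$ is iterated almost $\nu$-stable if and only if $T^{\pm}$ is injective.
\end{Corollary}

Thus, for these algebras, the single condition on $\cpx{T}$ makes $A$ and $B$ stably equivalent, with the same global, finitistic, representation and dominant dimensions \cite[Theorem 4.4 and Corollary 3.5]{Hu}. Over a field it makes them stably equivalent of Morita type \cite[Corollary 1.2]{Hu}.

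Two earlier lines of work are closely related. The first is the derived invariance of self-injectivity. It was proved by Al-Nofayee and Rickard \cite{AR} over algebraically closed fields, by Rickard and Rouquier \cite{RR} over all fields (see also \cite{XZ}), and recently by Pan \cite{Pan} over Artinian local base rings. It is the special case $\nust{A}=\pmodcat{A}$ of our results, and we claim no novelty for that case. We share with \cite{AR} and \cite[Appendix]{Aihara} the use of duality to compare a tilting complex with its Nakayama translate. In place of the rigidity of tilting complexes used there, we apply Fitting's lemma to a semilinear chain map, and this works when $A$ is far from self-injective. The second is the restriction theorem of Fang, Hu and Koenig \cite{FHK}. It gives the conclusion of Theorem \ref{Redundant}$(b)$ for algebras over a field when both $A$ and $B$ have positive $\nu$-dominant dimension. Here nothing is assumed about $B$.

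Section 2 fixes notation and collects two elementary lemmas. Theorem \ref{Main} is proved in Section 3. In Section 4 we give tests that exclude pseudo-stable modules and deduce Corollary \ref{Cor}. In Section 5 we construct tilting complexes from pseudo-stable modules and finish the proof of Theorem \ref{Redundant}.

\section{Preliminaries}

All algebras are Artin algebras over a commutative Artin ring $R$, with standard duality $D$, and all modules are finitely generated left modules. As in \cite{Hu}, the composition of morphisms $f:X\to Y$ and $g:Y\to Z$ is written $fg$. A homomorphism $f$ is {\em radical} if no composition $hfg$ is an automorphism of a non-zero module. The radical maps form an ideal. A complex is radical if its differentials are. We write $\sigma_{\geq m}$ and $\sigma_{<m}$ for brutal truncations and $\HH^i$ for cohomology. The homotopy categories $\Kb{\nust{A}}\subseteq\Kb{\pmodcat{A}}$ are viewed as full subcategories of $\Db{A}$, closed under isomorphisms.

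The functor $\nu$ is right exact and restricts to an equivalence from the projective to the injective modules. It is always applied to complexes term by term. If $Q$ is projective and $\nu Q\in\add(Q)$, then counting indecomposable summands gives $\add(\nu Q)=\add(Q)$, so $Q$ is $\nu$-stable. For $\cpx{X}\in\Kb{\pmodcat{A}}$ and $\cpx{Y}\in\Kb{\modcat{A}}$ we have
\begin{equation}\label{Serre}
\Hom(\cpx{Y},\nu\cpx{X})\simeq D\Hom(\cpx{X},\cpx{Y})
\end{equation}
in the homotopy category. If moreover $\cpx{X}$ is radical and $S$ is a simple module, then
\begin{equation}\label{Betti}
\Hom_{\Db{A}}(\cpx{X},S[i])\simeq\Hom_A(X^{-i},S).
\end{equation}
A derived equivalence $F:\Db{A}\lra\Db{B}$ restricts to an equivalence between $\Kb{\pmodcat{A}}$ and $\Kb{\pmodcat{B}}$ \cite{Rickard}. It satisfies $F(\nu_A\cpx{X})\simeq\nu_BF(\cpx{X})$ for $\cpx{X}\in\Kb{\pmodcat{A}}$ \cite[Lemma 2.3]{HuXi1}.

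We keep the notation $E$, $C$, $\Phi$ of the introduction and fix an isomorphism $\theta:E\lra\nu E$. The algebra $C$ is the Frobenius part of $A$ in the terminology of \cite{HuXi2}. The functor $\Phi$ is exact and restricts to an equivalence $\nust{A}\lra\pmodcat{C}$. Its kernel in $\modcat{A}$ is a Serre subcategory, denoted by ${\cal N}_A$. The analogue of $E$ for $B$ is denoted by $\bar E$. The following facts are standard.

\begin{Lemma}\label{Schur}
$(1)$ For $M\in\modcat{A}$ and $E'\in\nust{A}$, the functor $\Phi$ induces bijections
$$\Hom_A(E',M)\simeq\Hom_C(\Phi E',\Phi M),\qquad \Hom_A(M,E')\simeq\Hom_C(\Phi M,\Phi E').$$

$(2)$ There are an $R$-algebra automorphism $\rho$ of $C$ and $\rho$-semilinear bijections $\eta_M:\Phi M\lra\Phi\nu M$, natural in $M$. Thus $\Phi\nu$ is isomorphic to $\Phi$ followed by an autoequivalence of $\modcat{C}$.

$(3)$ If $M$ has no non-zero $\nu$-stable direct summand, then $\Phi M$ has no non-zero projective direct summand.
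\end{Lemma}

\begin{proof}
(1) The first bijection holds since $E'\in\add(E)$. The kernel and cokernel of the evaluation map $E\otimes_C\Phi M\lra M$ lie in ${\cal N}_A$. The module $E'\in\add(\nu E)$ is injective, and $\Hom_A({\cal N}_A,E')=0$ by (\ref{Serre}). Hence $\Hom_A(M,E')\simeq\Hom_A(E\otimes_C\Phi M,E')$, and adjunction gives the second bijection.

(2) The map $\Hom_A(E,M)\lra\Hom_A(\nu E,\nu M)$ is bijective for projective $M$. Both sides are right exact in $M$, because $E$ and $\nu E$ are projective. So it is bijective for all $M$. Put $\eta_M(u)=\theta\nu(u)$ and $\rho(c)=\theta\nu(c)\theta^{-1}$.

(3) By (1), a retraction of $\Phi M$ onto $\Phi E'$ and its section lift to a retraction of $M$ onto $E'$ and a section.
\end{proof}

By part (2), $\Phi(\nu\varphi)$ is radical if and only if $\Phi(\varphi)$ is, and the same holds for the property of factoring through a projective module. For a map $\varphi:M\lra\nu^kM$ of modules or complexes, we define its iterates by
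$$\varphi^{(l)}=\varphi\cdot\nu^k(\varphi)\cdots\nu^{(l-1)k}(\varphi):M\lra\nu^{lk}M.$$

The next lemma is taken from the proof of \cite[Theorem 3.6]{Hu}. We include the argument, which needs no ground field.

\begin{Lemma}\label{Simple}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence with associated tilting complex $\cpx{T}$. Let $P$ be an indecomposable projective $A$-module and $S=\top(P)$.

$(1)$ $F(S)$ is isomorphic to a module if and only if $P\notin\add(T^{\pm})$.

$(2)$ Suppose that this holds and that $B$ is basic. Then $F(S)$ is simple if and only if $P$ has multiplicity one in $T^0$.

$(3)$ If $T^{\pm}\in\nust{A}$, then $F(M)$ is isomorphic to a module for every $M\in{\cal N}_A$.
\end{Lemma}

\begin{proof}
We have $\HH^i(F(M))\simeq\Hom_{\Db{A}}(\cpx{T},M[i])$, which is a subquotient of $\Hom_A(T^{-i},M)$. This gives (3), and together with (\ref{Betti}) it gives (1).

In (2), the module $Y=F(S)$ has the division ring $\Delta=\End_A(S)$ as its endomorphism ring. Its dimension over $\Delta$ is that of $\Hom_A(T^0,S)$, which is the multiplicity of $P$ in $T^0$. A simple module over a basic algebra has dimension one over its endomorphism ring. Conversely, suppose that $Y$ has dimension one. Its radical is a proper $\Delta$-subspace and hence is zero. So $Y$ is semisimple and indecomposable.
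\end{proof}

\section{One-sided characterizations}

The following lemma is the main step. A morphism $g:\cpx{W}\lra E$ in $\Kb{\pmodcat{A}}$ is {\em right minimal} if every endomorphism $h$ of $\cpx{W}$ in this category with $hg=g$ is an automorphism.

\begin{Lemma}\label{Fitting}
Let $\cpx{W}$ be a bounded complex of projective $A$-modules, none of whose terms has a pseudo-stable direct summand. Let $g:\cpx{W}\lra E$ be right minimal. Suppose that there is a chain map $f:\cpx{W}\lra\nu\cpx{W}$ such that $f\nu(g)$ is homotopic to $g\theta$. Then $\cpx{W}\in\Kb{\nust{A}}$, and $\cpx{W}\simeq\nu\cpx{W}$ in $\Db{A}$.
\end{Lemma}

\begin{proof}
Put $\cpx{M}=\Phi\cpx{W}$ and $\alpha=\Phi(f)\eta^{-1}:\cpx{M}\lra\cpx{M}$. This is an $R$-linear chain map, and it is $\rho^{-1}$-semilinear over $C$. By naturality of $\eta$,
\begin{equation}\label{Iterate}
\Phi(f^{(l)})=\alpha^l\eta^{(l)}\qquad(l\geq1),
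\end{equation}
where $\eta^{(l)}:\Phi\cpx{W}\lra\Phi\nu^l\cpx{W}$ is the semilinear bijection obtained by applying $\eta$ successively $l$ times. The $R$-module $\bigoplus_iM^i$ has finite length. So Fitting's lemma gives, for some $k\geq 1$,
$$\cpx{M}=\cpx{M_0}\oplus\cpx{M_1},\qquad \cpx{M_0}=\Ker\alpha^k,\quad\cpx{M_1}=\im\alpha^k,$$
and $\alpha$ restricts to a bijection of $\cpx{M_1}$. Since $\alpha^k$ is a semilinear chain map, this is a decomposition of complexes of $C$-modules.

\smallskip
{\it Step 1: The restriction of $\Phi(g)$ to $\cpx{M_0}$ is null-homotopic.}
The functor $\nu$ preserves homotopies, so by induction $f^{(k)}\nu^k(g)$ is homotopic to $g\theta^{(k)}$. By (\ref{Iterate}), $\Phi(f^{(k)})$ vanishes on $\cpx{M_0}$. The claim follows because $\theta^{(k)}$ is an isomorphism.

\smallskip
{\it Step 2: The terms of $\cpx{M_1}$ are projective.}
Suppose that $N$ is a non-projective indecomposable direct summand of $M_1^i$. Semilinear bijections preserve direct sum decompositions. Hence, by (\ref{Iterate}), the restriction of $\Phi(f^{(l)})$ to $N$ is a split monomorphism for every $l$.

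Write $W^i=P_1\oplus\cdots\oplus P_n$ with each $P_a$ indecomposable, and fix $t\geq1$. The map $f^{(nt)}$ is the $n$-th iterate of $f^{(t)}$. So its components in degree $i$ are sums of compositions
$$P_{a_0}\lra\nu^tP_{a_1}\lra\nu^{2t}P_{a_2}\lra\cdots\lra\nu^{nt}P_{a_n},$$
in which the map starting at $\nu^{rt}P_{a_r}$ is obtained by applying $\nu^{rt}$ to a component of $f^{(t)}$. Since $\End_C(N)$ is local, one of these compositions gives an automorphism
$$N\lra\Phi P_{a_0}\lra\Phi\nu^tP_{a_1}\lra\cdots\lra\Phi\nu^{nt}P_{a_n}\lra N.$$
Among the $n+1$ indices there are two equal ones, say $a_r=a_s=a$ with $r<s$. The part of the composition between these two positions is $\Phi(\nu^{rt}\psi)$ for some $\psi:P_a\lra\nu^{(s-r)t}P_a$. It is not radical, so $\Phi(\psi)$ is not radical. Moreover $N$ is a direct summand of $\Phi\nu^{rt}P_a$, so $P_a\notin\nust{A}$.

Some index $a$ arises in this way for infinitely many $t$. As $(s-r)t\geq t$, the module $P_a$ is pseudo-stable. This contradicts the hypothesis.

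\smallskip
{\it Step 3.}
By Step 2 we may identify $\cpx{M_1}$ with $\Phi\cpx{V}$ for a bounded complex $\cpx{V}$ over $\nust{A}$. By Lemma \ref{Schur}(1), the inclusion of $\cpx{M_1}$ and the projection onto it lift to chain maps $\iota:\cpx{V}\lra\cpx{W}$ and $\pi:\cpx{W}\lra\cpx{V}$ with $\iota\pi=1$. Step 1 shows that $\Phi(g-\pi\iota g)$ is null-homotopic. The homotopy has target $\Phi E$, so it lifts as well. Thus $\pi\iota g=g$ in $\Kb{\pmodcat{A}}$. By right minimality, $\pi\iota$ is an automorphism there, and $\cpx{W}\simeq\cpx{V}$.

Finally, consider $\iota f\nu(\pi):\cpx{V}\lra\nu\cpx{V}$. Its image under $\Phi$ is the restriction of $\alpha$ to $\cpx{M_1}$ followed by $\eta$, and this is bijective. Both complexes have their terms in $\nust{A}$, so $\iota f\nu(\pi)$ is an isomorphism. Hence $\cpx{W}\simeq\cpx{V}\simeq\nu\cpx{V}\simeq\nu\cpx{W}$.
\end{proof}

We apply the lemma to the truncations of $F(E)$. No condition on $T^{\pm}$ is needed at this point.

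\begin{Proposition}\label{Restrict}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence, and let $\cpx{X}\simeq F(E)$ be a radical complex in $\Kb{\pmodcat{B}}$. Suppose that $F(\top(P))$ is isomorphic to a shift of a simple module for every pseudo-stable projective $A$-module $P$. Then, for all $m$,
$$X^m\in\nust{B}\qquad\mbox{and}\qquad F^{-1}(X^m)\in\Kb{\nust{A}}.$$
\end{Proposition}

\begin{proof}
Fix $m$. Applying $F^{-1}$ to the triangle $\sigma_{\geq m}\cpx{X}\lra\cpx{X}\lra\sigma_{<m}\cpx{X}\lra(\sigma_{\geq m}\cpx{X})[1]$, we obtain a triangle
$$\cpx{W_m}\lraf{g}E\lra\cpx{L}\lra\cpx{W_m}[1]$$
in $\Kb{\pmodcat{A}}$, in which we take $\cpx{W_m}$ to be radical. We check the three hypotheses of Lemma \ref{Fitting}.

Let $h$ be an endomorphism of $\sigma_{\geq m}\cpx{X}$ that commutes, up to homotopy, with the inclusion into $\cpx{X}$. A null-homotopic map between radical complexes is radical in each degree. Hence $h^i-1$ is radical for all $i$, and $h$ is an automorphism. So $g$ is right minimal.

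By (\ref{Serre}) we have
$$\Hom(\cpx{W_m},\nu\cpx{L})\simeq D\Hom(\cpx{L},\cpx{W_m}).$$
This vanishes, because $\sigma_{<m}\cpx{X}$ and $\sigma_{\geq m}\cpx{X}$ are complexes of projective modules concentrated in disjoint sets of degrees. The triangle $\nu\cpx{W_m}\lra\nu E\lra\nu\cpx{L}\lra\nu\cpx{W_m}[1]$ then shows that $g\theta$ factors through $\nu(g)$ up to homotopy. This gives the chain map $f$.

Let $P$ be pseudo-stable and $S=\top(P)$. By assumption $F(S)$ is a shift of a simple module $Y$. Since $\Hom(E,S[i])=0$ for all $i$, we get $\Hom(\cpx{X},Y[i])=0$ for all $i$. By (\ref{Betti}), no term of $\cpx{X}$ has a non-zero map to $Y$. It follows that $\Hom(\sigma_{\geq m}\cpx{X},Y[i])=0$, and hence $\Hom(\cpx{W_m},S[i])=0$, for all $i$. By (\ref{Betti}) again, $P$ is not a summand of any term of $\cpx{W_m}$.

Lemma \ref{Fitting} now gives $\cpx{W_m}\in\Kb{\nust{A}}$ and $\cpx{W_m}\simeq\nu\cpx{W_m}$ for all $m$. As $F^{-1}(X^m)[-m]$ is the cone of a map $\cpx{W_{m+1}}\lra\cpx{W_m}$, it lies in $\Kb{\nust{A}}$.

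We prove that $X^m\in\nust{B}$ by descending induction on $m$, arguing as in \cite[Lemma 3.2]{Hu}. Since $F$ commutes with the Nakayama functors on objects, there is a quasi-isomorphism $\sigma_{\geq m}\cpx{X}\lra\nu_B\sigma_{\geq m}\cpx{X}$. Its cone is a bounded exact sequence
$$0\lra X^m\lra X^{m+1}\oplus\nu_BX^m\lra X^{m+2}\oplus\nu_BX^{m+1}\lra\cdots.$$
By induction, all terms after $X^{m+1}\oplus\nu_BX^m$ are $\nu$-stable, and in particular projective. So the sequence splits, and $X^{m+1}\oplus\nu_BX^m\simeq X^m\oplus Z$ with $Z\in\nust{B}$. Therefore $\nu_B(X^m\oplus\bar E)\in\add(X^m\oplus\bar E)$, and $X^m$ is $\nu$-stable.
\end{proof}

\begin{Lemma}\label{Second}
Let $F:\Db{A}\lra\Db{B}$ be a derived equivalence. If $T^{\pm}\in\nust{A}$ and $F(E)\in\Kb{\nust{B}}$, then $F$ is iterated almost $\nu$-stable.
\end{Lemma}

\begin{proof}
Let $Y$ be a simple module in ${\cal N}_B$, and put $\cpx{Z}=F^{-1}(Y)$. For all $i$ we have
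$$\Phi\HH^i(\cpx{Z})\simeq\Hom(E,\cpx{Z}[i])\simeq\Hom(F(E),Y[i])=0.$$
So all cohomology modules of $\cpx{Z}$ lie in ${\cal N}_A$, and $F$ sends them to modules by Lemma \ref{Simple}(3).

Let $a$ and $b$ be the least and the greatest degree in which $\cpx{Z}$ has non-zero cohomology. By d\'evissage, $F(\tau_{>a}\cpx{Z})$ has cohomology only in degrees greater than $a$, where $\tau_{>a}$ is the canonical truncation. The triangle
$$\HH^a(\cpx{Z})[-a]\lra\cpx{Z}\lra\tau_{>a}\cpx{Z}\lra\HH^a(\cpx{Z})[-a+1]$$
then gives $\HH^a(Y)\simeq F(\HH^a(\cpx{Z}))\neq0$. Hence $a=0$. In the same way $b=0$.

Thus $F^{-1}(Y)$ is a module. By Lemma \ref{Simple}(1) for $F^{-1}$, the projective cover of $Y$ is not a summand of $\bar T^{\pm}$. This holds for every simple $Y\in{\cal N}_B$, so $\bar T^{\pm}\in\nust{B}$. Now apply (\ref{HuTheorem}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
$(1)\Rightarrow(4)$ By (\ref{HuTheorem}), both $T^{\pm}$ and $\bar T^{\pm}$ are $\nu$-stable. In this situation $F$ restricts to an equivalence between $\Kb{\nust{A}}$ and $\Kb{\nust{B}}$ by \cite[Lemma 3.2]{Hu}. For $M\in{\cal N}_A$, the object $F(M)$ is a module by Lemma \ref{Simple}(3), and $\Hom_B(\bar E,F(M))\simeq\Hom(F^{-1}(\bar E),M)=0$. So $F$ sends ${\cal N}_A$ into ${\cal N}_B$. By symmetry it restricts to an equivalence between these Serre subcategories, and hence it matches their simple objects.

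$(4)\Rightarrow(3)$ follows from Lemma \ref{Simple}(1) and (2), and $(3)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(1)$ By Lemma \ref{Simple}, $F(\top(P))$ is simple for every pseudo-stable $P$. Proposition \ref{Restrict} gives $F(E)\in\Kb{\nust{B}}$, and Lemma \ref{Second} applies.
\end{proof}

{\it Remark:} If neither $A$ nor $B$ has pseudo-stable projective modules, then Proposition \ref{Restrict} applies to both $F$ and $F^{-1}$. So every derived equivalence restricts to an equivalence $\Kb{\nust{A}}\lra\Kb{\nust{B}}$, and the Frobenius parts of $A$ and $B$ are derived equivalent. In view of the next section, this extends the derived restriction theorem of \cite{FHK}.

\section{Algebras without pseudo-stable projective modules}

Definition \ref{DefPseudo} involves all powers of $\nu$. We first reduce maps into $\nu^kP$ to maps between projective and injective modules.

\begin{Lemma}\label{Paths}
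Let $P$ and $P'$ be indecomposable projective $A$-modules, and let $k\geq1$. Every map $P\lra\nu^kP'$ is a sum of compositions
$$\psi_1\cdot\nu(\psi_2)\cdots\nu^{k-1}(\psi_k),\qquad\psi_j:P_{j-1}\lra\nu P_j,$$
where the $P_j$ are indecomposable projective modules, $P_0=P$ and $P_k=P'$.
\end{Lemma}

\begin{proof}
For $k=1$ there is nothing to prove. For $k>1$, take a projective cover $c:Q\lra\nu^{k-1}P'$. Then $\nu(c)$ is surjective, so the given map factors through it. Decompose $Q$ into indecomposable modules and apply induction to the components of $c$.
\end{proof}

For an $A$-module $M$, let $t(M)$ be the trace of $E$ in $M$, and let $r(M)$ be the largest submodule of $t(M)$ that belongs to ${\cal N}_A$. Define a quiver $\Gamma(A)$ as follows. Its vertices are the isomorphism classes of indecomposable projective modules outside $\nust{A}$. There is an arrow $P\to P'$ if $\top(P')$ is a composition factor of $r(P)$. Loops count as oriented cycles.

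\begin{Proposition}\label{Test}
Let $P$ be a pseudo-stable projective $A$-module. Then:

$(1)$ $P$ lies on an oriented cycle of $\Gamma(A)$. In particular, $r(P)\neq0$.

$(2)$ None of the modules $\nu^kP$, $k\geq1$, is generated by $E$.
\end{Proposition}

\begin{proof}
By Lemma \ref{Schur}(3), every map starting at $\Phi P$ that factors through a projective $C$-module is radical.

(1) Let $\psi:P'\lra\nu P''$ be a map, with $P'$ and $P''$ indecomposable projective. We claim that $\Phi(\psi)$ factors through a projective module unless $\Gamma(A)$ has an arrow $P'\to P''$. This is clear if $P'$ or $P''$ is $\nu$-stable. So suppose that both are vertices and that there is no such arrow.

Then $\Hom_A(r(P'),\nu P'')=0$ by (\ref{Serre}), so $\psi$ vanishes on $r(P')$. The module $t(P')/r(P')$ has no non-zero submodule in ${\cal N}_A$. Its socle therefore lies in $\add(\top(E))=\add(\soc(E))$, and it embeds in some $E'\in\nust{A}$. As $E'$ is injective, the resulting map $t(P')\lra E'$ extends to a map $u:P'\lra E'$. As $\nu P''$ is injective, there is a map $v:E'\lra\nu P''$ such that $uv$ and $\psi$ agree on $t(P')$. Since $\Phi(t(P'))=\Phi P'$, we get $\Phi(\psi)=\Phi(u)\Phi(v)$. This proves the claim.

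Suppose that $P$ lies on no oriented cycle. Write a map $\varphi:P\lra\nu^kP$ as in Lemma \ref{Paths}. In each summand, some $\Phi(\psi_j)$ factors through a projective module by the claim. So $\Phi(\varphi)$ is radical, and $P$ is not pseudo-stable.

(2) If $\nu^kP$ is a quotient of a $\nu$-stable module, then so is $\nu^lP$ for all $l\geq k$. Every map $P\lra\nu^lP$ then factors through a $\nu$-stable module, and its image under $\Phi$ is radical.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Cor}}]
A $\nu$-stable module has no non-zero submodule in ${\cal N}_A$. The hypothesis therefore gives $r(P)=0$ for every projective module $P$. By Proposition \ref{Test}, there are no pseudo-stable projective modules. Proposition \ref{Restrict} and Lemma \ref{Second} prove that the condition $T^{\pm}\in\nust{A}$ is sufficient, and it is necessary by (\ref{HuTheorem}).

If $A$ embeds in a $\nu$-stable module, then every projective-injective module is a direct summand of a $\nu$-stable module. So $T^{\pm}$ is $\nu$-stable if and only if it is injective.
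\end{proof}

Fang, Hu and Koenig \cite{FHK} call an algebra {\em almost self-injective} if it has positive $\nu$-dominant dimension and at most one indecomposable projective module that is not injective. They showed that derived equivalences between two such algebras are iterated almost $\nu$-stable, up to shift. We can weaken the hypothesis on $A$ and drop the one on $B$.

\begin{Corollary}\label{One}
Suppose that, up to isomorphism, $A$ has exactly one indecomposable projective module $P$ outside $\nust{A}$, and that $P$ is not pseudo-stable. Then every derived equivalence $F:\Db{A}\lra\Db{B}$ becomes iterated almost $\nu$-stable after composition with a shift.
\end{Corollary}

\begin{proof}
Let $n$ be the common number of simple modules of $A$ and $B$. Put $S=\top(P)$, and let $\cpx{X}\simeq F(E)$ be as in Proposition \ref{Restrict}. The $n-1$ indecomposable summands of $\cpx{X}$ have linearly independent classes in the Grothendieck group of $\Kb{\pmodcat{B}}$. So at least $n-1$ non-isomorphic indecomposable projective modules occur in the terms of $\cpx{X}$. Since $F^{-1}(X^m)\in\Kb{\nust{A}}$, we have $\Hom_B(X^m,\HH^i(F(S)))=0$ for all $m$ and $i$. Hence all composition factors of the modules $\HH^i(F(S))$ are isomorphic to a single simple module.

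Let $a$ and $b$ be the least and the greatest degree in which $F(S)$ has non-zero cohomology. There is then a non-zero map $\HH^b(F(S))\lra\HH^a(F(S))$. It gives a morphism $F(S)\lra F(S)[a-b]$ that is non-zero on cohomology. As $S$ has no negative self-extensions, $a=b$. After a shift we may thus assume that $F(S)$ is a module. Then $T^{\pm}\in\nust{A}$ by Lemma \ref{Simple}(1), and Lemma \ref{Second} applies.
\end{proof}

\section{Constructions from pseudo-stable modules}

We now produce tilting complexes that satisfy the first condition in (\ref{HuTheorem}) but not the second. They are completions, in the sense of Bongartz, of two-term complexes built from approximations; compare \cite{Aihara}.

\begin{Proposition}\label{Construct}
Let $Q$ be a projective $A$-module with no non-zero $\nu$-stable direct summand and with $\Phi Q\neq0$. Suppose that there is a map $\varphi:Q\lra\nu Q$ such that $\Phi(\varphi)$ is surjective. Then there is a tilting complex
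$$0\lra T^{-1}\lra T^0\lra0,\qquad T^{-1}\in\nust{A},$$
whose derived equivalence is not iterated almost $\nu$-stable.
\end{Proposition}

\begin{proof}
Let $a:E\lra Q_0$ be a minimal left $\add(Q)$-approximation. View it as a complex $\cpx{V}$ in degrees $-1$ and $0$, and put $\cpx{U}=Q\oplus\cpx{V}$. The approximation property gives $\Hom(\cpx{U},\cpx{U}[1])=0$. Choose a triangle
$$A\lra\cpx{Z}\lra\cpx{U_1}\lra A[1]$$
whose last map is a right $\add(\cpx{U})$-approximation, and put $\cpx{T}=\cpx{U}\oplus\cpx{Z}$. This complex is concentrated in degrees $-1$ and $0$, it has $T^{-1}\in\nust{A}$, and $\add(\cpx{T})$ generates $\Kb{\pmodcat{A}}$. Applying $\Hom(\cpx{U},-)$ to the triangle gives $\Hom(\cpx{U},\cpx{Z}[1])=0$. Applying $\Hom(-,\cpx{T}[1])$ then gives $\Hom(\cpx{Z},\cpx{T}[1])=0$. So $\Hom(\cpx{T},\cpx{T}[1])=0$.

To see that $\cpx{T}$ is a tilting complex, it remains to show that
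$$\Hom(\cpx{T},\cpx{T}[-1])=\Hom_A(\HH^0(\cpx{T}),\HH^{-1}(\cpx{T}))$$
vanishes. Put $K=\Ker a$. Since $\HH^{-1}(\cpx{Z})$ embeds in $\HH^{-1}(\cpx{U_1})$, the module $\HH^{-1}(\cpx{T})$ embeds in a direct sum of copies of $K$. So it suffices to prove that $\Hom_A(\HH^0(\cpx{T}),K)=0$.

We first show that $\Hom_A(Q,K)=0$. Let $b:Q\lra E$ satisfy $ba=0$. Then $bc=0$ for every $c:E\lra Q$. Every map $c':E\lra\nu Q$ has the form $c\varphi$, so $bc'=0$ for all such $c'$. If $b\neq0$, then (\ref{Serre}) gives a non-zero map $\im b\lra\nu Q$. It extends to $E$ because $\nu Q$ is injective, and this is a contradiction. Thus $b=0$.

By (\ref{Serre}) we now have $\Hom_A(K,\nu Q_0)=0$. So $\theta$ embeds $K$ in $\Ker\nu(a)$. On the other hand,
$$\Hom_A(\HH^0(\cpx{T}),\Ker\nu(a))\simeq\Hom(\cpx{T},\nu\cpx{V}[-1])\simeq D\Hom(\cpx{V},\cpx{T}[1])=0.$$
Hence $\cpx{T}$ is a tilting complex. We replace it by the basic radical complex with the same indecomposable summands.

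The complex $\cpx{V}$ is radical, because $E$ and $Q$ have no common indecomposable summand. Also $Q_0\neq0$, because $\Phi Q\neq0$. Let $P$ be an indecomposable summand of $Q_0$, and let $\cpx{V_1}$ be an indecomposable summand of $\cpx{V}$ such that $P$ is a summand of $V_1^0$. By the minimality of $a$, the complex $\cpx{V_1}$ is not concentrated in degree zero. So $P$ and $\cpx{V_1}$ are non-isomorphic summands of $\cpx{T}$, and $P$ has multiplicity at least two in $T^0$. Since $P\notin\nust{A}$, condition (3) of Theorem \ref{Main} fails.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Redundant}}]
The implication $(a)\Rightarrow(b)$ is contained in Proposition \ref{Restrict}, and $(b)\Rightarrow(c)$ is Lemma \ref{Second}.

Assume now that $\Phi$ sends every pseudo-stable projective module to an indecomposable module, and let $P$ be pseudo-stable. We show that $(c)$ fails. By Lemma \ref{Paths}, there is a composition
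$$\varphi=\psi_1\cdot\nu(\psi_2)\cdots\nu^{k-1}(\psi_k):P\lra\nu^kP,\qquad\psi_j:P_{j-1}\lra\nu P_j,\quad P_0=P_k=P,$$
such that $\Phi(\varphi)$ is not radical. Both $\Phi P$ and $\Phi\nu^kP$ are indecomposable, so $\Phi(\varphi)$ is an isomorphism. Hence $\Phi(\varphi^{(l)})$ is an isomorphism for every $l$.

Read the indices of the $\psi_j$ modulo $k$. For $1\leq j\leq k$, put
$$\varphi_j=\psi_{j+1}\cdot\nu(\psi_{j+2})\cdots\nu^{k-1}(\psi_{j+k}):P_j\lra\nu^kP_j.$$
The map $\nu^j(\varphi_j^{(l)})$ occurs as a factor in the composition $\varphi^{(l+1)}$. So $\Phi(\varphi_j^{(l)})$ is not radical for any $l$. Moreover, the non-projective module $\Phi P$ is a direct summand of $\Phi\nu^jP_j$, so $P_j\notin\nust{A}$. Thus every $P_j$ is pseudo-stable, and every $\Phi P_j$ is indecomposable. Each $\Phi(\psi_j)$ is now a non-radical map between indecomposable modules, and hence an isomorphism.

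Together the $\psi_j$ define a map $Q\lra\nu Q$, with $Q=P_1\oplus\cdots\oplus P_k$, that becomes an isomorphism under $\Phi$. By Proposition \ref{Construct}, statement $(c)$ fails.

Finally, $\Phi$ sends uniserial modules to uniserial modules, and $\Phi P\neq0$ if $P$ is pseudo-stable. So the indecomposability hypothesis holds for Nakayama algebras.
\end{proof}

\noindent{\bf Example}: Let $A$ be the Nakayama algebra over a field, with cyclic quiver on three vertices, whose indecomposable projective modules have the composition series
$$P_1:\begin{array}{c}1\\2\\3\\1\end{array}\qquad
P_2:\begin{array}{c}2\\3\\1\\2\\3\end{array}\qquad
P_3:\begin{array}{c}3\\1\\2\\3\end{array}$$
Then $\nu P_1\simeq P_1$ and $\nu P_3\simeq P_2$, while $\nu P_2\simeq P_2/\soc(P_2)$ is not projective. So $E=P_1$. The inclusion $P_3\lra P_2\simeq\nu P_3$ becomes an isomorphism under $\Phi$, and so do its iterates. Hence $P_3$ is pseudo-stable. Proposition \ref{Construct}, with $Q=P_3$, yields the tilting complex
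$$\cpx{T}:\quad0\lra P_1\lraf{[a,0,0]}P_3\oplus P_3\oplus P_2\lra0,$$
where $a$ has image the radical of $P_3$. Here $T^{\pm}=P_1$ is $\nu$-stable, but $P_3$ occurs twice in $T^0$. So the derived equivalence defined by $\cpx{T}$ is not iterated almost $\nu$-stable.

The module $P_1\oplus P_2$ is faithful and projective-injective, so $A$ has positive dominant dimension. The $\nu$-dominant dimension in Corollary \ref{Cor} therefore cannot be replaced by the ordinary dominant dimension.

\begin{thebibliography}{99}
\small

\bibitem{Aihara} T. Aihara, Tilting-connected symmetric algebras, {\it Algebr. Represent. Theory} {\bf 16} (2013), 873--894.

\bibitem{AR} S. Al-Nofayee and J. Rickard, Rigidity of tilting complexes and derived equivalence for self-injective algebras, arXiv:1311.0504.

\bibitem{FHK} M. Fang, W. Hu and S. Koenig, Derived equivalences, restriction to self-injective subalgebras and invariance of homological dimensions, arXiv:1607.03513.

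\bibitem{Hu} W. Hu, On iterated almost $\nu$-stable derived equivalences, {\it Comm. Algebra} {\bf 40} (2012), 3920--3932. Statements are numbered as in arXiv:0811.0926.

\bibitem{HuXi1} W. Hu and C. C. Xi, Derived equivalences and stable equivalences of Morita type, I, {\it Nagoya Math. J.} {\bf 200} (2010), 107--152. Statements are numbered as in arXiv:0810.4761.

\bibitem{HuXi2} W. Hu and C. C. Xi, Derived equivalences and stable equivalences of Morita type, II, {\it Rev. Mat. Iberoam.} {\bf 34} (2018), 59--110.

\bibitem{Pan} S. Pan, Hochschild operations and other invariants of stable equivalences of Morita type, arXiv:2611.32253.

\bibitem{Rickard} J. Rickard, Morita theory for derived categories, {\it J. London Math. Soc.} {\bf 39} (1989), 436--456.

\bibitem{RR} J. Rickard and R. Rouquier, Stable categories and reconstruction, {\it J. Algebra} {\bf 475} (2017), 287--307.

\bibitem{XZ} C. C. Xi and J. Zhang, Self-injective algebras under derived equivalences, arXiv:2310.04012.

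\end{thebibliography}

\end{document}
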